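\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{subsec}[equation]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\GG}{\mathbf G}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Km}{\mathcal K}
\newcommand{\Nm}{\mathcal N}
\newcommand{\Exp}{\mathcal E}
\newcommand{\Expt}{\widetilde{\mathcal E}}
\newcommand{\Gt}{\widetilde G}
\newcommand{\Et}{\widetilde E}
\newcommand{\Dt}{\widetilde D}
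\newcommand{\Gsc}{G^{\rm sc}}
\newcommand{\Omh}{\widehat\Omega}
\newcommand{\Kh}{\widehat K}
\newcommand{\tl}{\mathfrak t}
\newcommand{\sll}{\mathfrak s}
\newcommand{\half}{\tfrac12}
\newcommand{\up}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\fold}{fold}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title[Galois cohomology of an arbitrary real group]
{Galois cohomology and component groups\\ of an arbitrary real algebraic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Real algebraic group, Galois cohomology, component group, Kac labeling, Tutte polynomial}
\subjclass{11E72, 20G10, 20G20, 68Q17}

\begin{document}

\begin{abstract}
Let $\GG$ be a real algebraic group, possibly disconnected and possibly non-linear.
We describe $\Ho^1(\R,\GG)$ as a set of orbits of explicit discrete groups on explicit sets of Kac labelings,
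and we show that the stabilizers are the component groups of the twisted forms of $\GG(\R)$.
This extends to all groups the two main theorems of Borovoi and Timashev on connected reductive groups.
We deduce that the cohomology classes can be listed with polynomial delay.
Counting them is $\#\mathrm P$-hard: for the quotient of a power of $\mathbf{Spin}_5$ by a binary code,
their number is the value at $(3,3)$ of the Tutte polynomial of the code.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $\Gamma=\{1,\gamma\}$ is the Galois group of $\C/\R$.
For a group scheme $\GG$ locally of finite type over $\R$, we write $G$ for the complex Lie group $\GG(\C)$,
and $\Ho^1(\R,\GG)$ for $\Ho^1(\Gamma,G)$.

\begin{subsec}
Borel and Serre \cite{BS} computed $\Ho^1(\R,\GG)$ for compact $\GG$,
and Borovoi \cite{B88} described it for connected reductive $\GG$ as a set of orbits of a Weyl group.
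Building on the work of Kac \cite{Kac} and of Gorbatsevich, Onishchik, and Vinberg \cite{GOV},
Borovoi and Timashev replaced the Weyl group by a small group acting on labelings of an affine Dynkin diagram.
They did this first for semisimple groups \cite{BT1} and then for connected reductive groups \cite[Theorem 7.14]{BT2}.
The latter result also covers connected linear groups.
For the same groups they identified $\pi_0\GG(\R)$ with the stabilizer of a labeling \cite[Theorem 9.2]{BT2}.

Several results go beyond connected linear groups.
Borovoi, Gornitskii, and Rosengarten \cite{BGR} extended the description by Weyl group orbits to quasi-connected reductive groups.
Borovoi and de Graaf \cite{BG} gave an algorithm computing $\Ho^1(\R,\GG)$ for any linear group presented by matrices.
It proceeds by d\'evissage, neutralizing a nonabelian $2$-cocycle where possible
and then applying \cite{B88} to a twisted form of the identity component.
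Timashev found a lattice formula for $\pi_0\GG(\R)$, first for connected linear groups \cite{T1}
and then for all connected algebraic groups \cite{T2}.
As far as we know, no description by Kac labelings was available for general disconnected groups or for non-linear groups.
In this article we give one, with no hypothesis on the group.
\end{subsec}

\begin{subsec}
Put $A=\pi_0G\rtimes\Gamma$, and let $\Pi$ be the topological fundamental group of $G^0$.
Let $D$ be the Dynkin diagram of the maximal semisimple quotient of $G^0$,
and let $C=P^\vee/Q^\vee$ be the quotient of its coweight lattice by its coroot lattice.
The group $A$ acts on $\Pi$ and on $D$, and there is a natural homomorphism $\Pi\to C$, $\nu\mapsto\bar\nu$.
In Section \ref{s:datum} we attach to $\GG$ two cochains
\[k\colon A^3\to\Pi,\qquad f\colon A^2\to C.\]
We call this collection the \emph{discrete datum} of $\GG$.

The classes in $\Ho^1(\Gamma,\pi_0G)$ are the $\pi_0G$-conjugacy classes of involutions $\phi\in\pi_0G\cdot\gamma$.
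Such an involution defines a twisted affine Dynkin diagram $\Dt_\phi$ with a finite set $\Km(\Dt_\phi)$ of Kac labelings.
Each labeling $p$ has a class $[p]\in C$. We set
\[
\Km_\phi=\big\{(p,\nu)\in\Km(\Dt_\phi)\times\Pi\ \big|\
\up\phi\nu-\nu=k(\phi,\phi,\phi),\ \ [p]=\bar\nu-f(\phi,\phi)\big\}.
\]
Formulas \eqref{e:Omega} and \eqref{e:action} below define a group $\Omega_\phi$ and its action on $\Km_\phi$,
in terms of the discrete datum alone.
This group is an extension of the centralizer of $\phi$ in $\pi_0G$ by the group of coinvariants $\Pi/(1-\phi)\Pi$.
\end{subsec}

\begin{theorem}\label{t:A}
Let $\GG$ be any group scheme locally of finite type over $\R$.
\begin{enumerate}
\item[\rm(i)] There is a bijection
$\ \bigsqcup_{[\phi]\in\Ho^1(\Gamma,\pi_0G)}\Km_\phi/\Omega_\phi\ \xrightarrow{\ \sim\ }\ \Ho^1(\R,\GG)$.
\item[\rm(ii)] If $(p,\nu)\in\Km_\phi$ corresponds to the class of a cocycle $g$, then the stabilizer of $(p,\nu)$ in $\Omega_\phi$
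is isomorphic to the component group $\pi_0\,{}_g\GG(\R)$ of the twisted form.
\end{enumerate}
\end{theorem}

The theorem applies, for instance, to the automorphism group scheme of a projective variety,
which may be non-linear and may have infinitely many components.
We prove it for extensions of $\Gamma$ by $G$ that need not split, so it also decides the neutrality of nonabelian $2$-cocycles.
For algebraic groups we obtain a mass formula and explicit cocycles.
We also describe the map on $\Ho^1$ induced by an arbitrary homomorphism;
in \cite[Section 8]{BT2} this was done for homomorphisms with normal image.

\begin{subsec}
One aim of \cite{BT2} was an efficiently computable description of $\Ho^1$.
However, the set of labelings can be exponentially larger than $\Ho^1$:
for $(\mathbf{SO}_3)^n$ these sets have $3^n$ and $2^n$ elements.
Our second result shows that the description nevertheless leads to an algorithm that is optimal up to a polynomial factor.
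\end{subsec}

\begin{theorem}\label{t:B}
Suppose that a real algebraic group $\GG$ is given by its discrete datum, encoded as in Subsection \ref{ss:input}.
\begin{enumerate}
\item[\rm(i)] One can list representatives of the classes in $\Ho^1(\R,\GG)$, without repetition,
so that the delay before each output is polynomial in the size of the datum.
\item[\rm(ii)] In polynomial time one can decide whether two elements of $\Km_\phi$ define the same class,
and compute the order of the component group of the corresponding twisted form.
\item[\rm(iii)] The function $\#\Ho^1(\R,\GG)$ belongs to $\#\mathrm P$.
It is $\#\mathrm P$-hard, already on connected compact semisimple groups.
\end{enumerate}
\end{theorem}

Part (iii) comes from an exact formula in terms of the Tutte polynomial (Theorem \ref{t:Tutte}).
Theorem \ref{t:B} does not replace the algorithms of \cite{BG}, which start from matrices
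and also find an element realizing the equivalence of two cocycles.

\begin{subsec}
Our proof takes from \cite{BT1,BT2} the case of a simply connected semisimple group, and reduces to it by means of the universal cover.
The universal cover was used in \cite[Section 9]{BT2} and \cite{T1,T2} to compute $\pi_0\GG(\R)$ for connected $\GG$.
For a disconnected group the cover need not be a group.
The obstruction, here the cocycle $k$, goes back to Taylor \cite{Taylor},
and the interpretation of a $3$-cocycle as an associator is due to Eilenberg and Mac Lane \cite{EM}.
The alternating sums in \eqref{e:omega} are familiar from the twisted quantum double \cite{DPR}.
The study of disconnected compact groups through automorphisms of the diagram goes back to de Siebenthal \cite{dS}.

The article is organized as follows.
Section \ref{s:Kac} treats simply connected groups, and Section \ref{s:datum} introduces the discrete datum.
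Theorem \ref{t:A} is proved in Section \ref{s:main}.
Section \ref{s:explicit} deals with cocycles and functoriality.
Theorem \ref{t:B} is proved in Section \ref{s:count}, and Section \ref{s:examples} contains examples.
\end{subsec}

\begin{subsec}\textbf{Notation and conventions.}
\begin{itemize}
\item $\ii$ is a square root of $-1$, and $\inn(g)$ is conjugation by $g$.
\item $G^0$ is the identity component of $G$, and $G_e$ is the centralizer in $G$ of an element $e$ of a larger group.
\item An algebraic group is a group scheme of finite type.
\item The central subgroups $\Pi$ and $C$ are written additively, also when their elements multiply elements of the ambient groups.
Thus $(\mu+\mu')\cdot x=\mu\cdot(\mu'\cdot x)$.
\end{itemize}
\end{subsec}

\section{Kac labelings and simply connected groups}\label{s:Kac}

\begin{subsec}
Let $\Gsc$ be a simply connected semisimple complex group, possibly trivial, with a fixed pinning.
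Let $D$ be its Dynkin diagram, $W$ its Weyl group, and $Q^\vee\subseteq P^\vee$ its coroot and coweight lattices.
For $v\in P^\vee\otimes\R$ put $\Exp(v)=\exp2\pi\ii v\in\Gsc$.
This map identifies $C=P^\vee/Q^\vee$ with the center of $\Gsc$.

The group $\Aut D$ acts on $\Gsc$ by automorphisms preserving the pinning.
It commutes with the compact real structure $\sigma_c$ attached to the pinning, and $\sigma_c$ fixes every $\Exp(v)$.
A holomorphic automorphism of $\Gsc$ has the form $\inn(g)\alpha$,
and an anti-holomorphic one has the form $\inn(g)\alpha\sigma_c$, with a unique $\alpha\in\Aut D$.
\end{subsec}

\begin{subsec}\label{ss:labelings}
Fix $\tau\in\Aut D$ with $\tau^2=1$, and put $\sigma=\tau\sigma_c$.
We recall some facts from \cite[Sections 7--12]{BT1}; see also \cite[Section 7]{BT2}.
The group $\widetilde W=\half(1+\tau)Q^\vee\rtimes W^\tau$ is an affine reflection group in $(P^\vee\otimes\R)^\tau$.
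Its closed fundamental alcove $\Delta$ is a strict fundamental domain.
The walls of $\Delta$ are the vertices $\beta$ of the twisted affine Dynkin diagram
$\Dt_\tau=\Dt^{(1)}\sqcup\dots\sqcup\Dt^{(s)}$,
whose components correspond to the $\tau$-orbits of components of $D$.
The vertices carry positive integers $m_\beta$.

A \emph{Kac labeling} is a family $p=(p_\beta)$ of nonnegative integers
with $\sum_{\beta\in\Dt^{(j)}}m_\beta p_\beta=2$ for each $j$.
Let $\Km(\Dt_\tau)$ be the set of Kac labelings, and let $v_p$ be the point with barycentric coordinates $p_\beta/2$.
Then $p\mapsto v_p$ is a bijection from $\Km(\Dt_\tau)$ onto $\Delta\cap\half(P^\vee)^\tau$. Put
\[t_p=\Exp(v_p),\qquad [p]=2v_p+Q^\vee\in C^\tau,\qquad\text{so that}\quad t_p\,\sigma(t_p)=t_p^2=[p].\]

The group $\widetilde W$ preserves $\half(P^\vee)^\tau$, and it preserves the class of $2v$ modulo $Q^\vee$ for $v$ in this set.
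For such $v$, let $\fold(v)$ be the labeling $p$ with $v_p\in\widetilde Wv$.
An element $z=\lambda+Q^\vee\in C$, and an element $\alpha\in\Aut D$ commuting with $\tau$, act on labelings by
\[z\cdot p=\fold\big(v_p+\half(\lambda+\tau\lambda)\big),\qquad v_{\alpha(p)}=\alpha(v_p).\]
Both actions come from automorphisms of $\Dt_\tau$.
The first one is described type by type in \cite[Sections 9--11]{BT1}.
It satisfies $[z\cdot p]=[p]+z+\tau z$.
\end{subsec}

The next statement is the simply connected case of the main theorem of \cite{BT1}, and of \cite[Theorem 7.14]{BT2}.

\begin{theorem}[Borovoi--Timashev]\label{t:BT}
Let $q\in\Km(\Dt_\tau)$, and let $\GG_q$ be the real form of $\Gsc$ with real structure $\inn(t_q)\sigma$.
Then $p\mapsto t_pt_q^{-1}$ induces a bijection from the set of labelings $p$ with $[p]=[q]$ onto $\Ho^1(\R,\GG_q)$.
\end{theorem}

Put $Y=\{g\in\Gsc\mid g\,\sigma(g)\in C\}$.
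The group $\Gsc$ acts on $Y$ by $g\mapsto hg\,\sigma(h)^{-1}$.
We write $g\sim g'$ for elements of the same orbit.

\begin{proposition}\label{p:sc}\
\begin{enumerate}
\item[\rm(i)] Every element of $C^\tau$ is the class $[p]$ of some labeling.
\item[\rm(ii)] For $g\in Y$ there is a unique labeling $p$ with $g\sim t_p$. It satisfies $g\,\sigma(g)=[p]$.
\item[\rm(iii)] We have $\Exp(v)\sim t_{\fold(v)}$ for $v\in\half(P^\vee)^\tau$.
If $g\sim t_p$, then $z\,\alpha(g)\sim t_{z\cdot\alpha(p)}$ for $z$ and $\alpha$ as above.
\item[\rm(iv)] The stabilizer in $\Gsc$ of any $g\in Y$ is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $\tau$ permutes a basis of $Q^\vee$, we have $\Ho^1(\langle\tau\rangle,Q^\vee)=0$.
Hence an element of $C^\tau$ lifts to some $\lambda\in(P^\vee)^\tau$. Take $p=\fold(\lambda/2)$.

(ii) The element $z=g\,\sigma(g)$ depends only on the orbit of $g$.
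As $z$ is central, we also have $z=\sigma(g)g=\sigma(z)$, so $z\in C^\tau$.
Choose $q$ with $[q]=z$.
The map $g'\mapsto g't_q^{-1}$ identifies $\{g'\mid g'\sigma(g')=z\}$ with the set of $1$-cocycles of $\GG_q$,
and it identifies orbits with cohomology classes. Now apply Theorem \ref{t:BT}.

(iii) The Tits representative of $w\in W^\tau$ is fixed by $\tau$ and by $\sigma_c$, so $\Exp(wv)\sim\Exp(v)$.
For $\lambda\in P^\vee$ put $h=\Exp\big((\lambda-\tau\lambda)/4\big)$. Then $\sigma(h)=h^{-1}$ and
\[h\,\Exp\big(v+\half(\lambda+\tau\lambda)\big)\,\sigma(h)^{-1}=\Exp(\lambda)\,\Exp(v).\]
Taking $\lambda\in Q^\vee$, we see that the orbit of $\Exp(v)$ depends only on $\widetilde Wv$.
Taking an arbitrary $\lambda$, we get $z\,t_p\sim t_{z\cdot p}$.
Finally, $\alpha$ commutes with $\sigma$, and $\alpha(t_p)=t_{\alpha(p)}$.

(iv) The stabilizer is the group of real points of the real form of $\Gsc$ defined by $\inn(g)\sigma$.
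It is connected by a theorem of \'E.~Cartan; see \cite[Corollary 4.7]{BTits}.
\end{proof}

\section{The universal cover of a disconnected group}\label{s:datum}

\begin{subsec}\label{ss:E}
Let $E$ be a real Lie group with an open subgroup $G$ of index $2$.
Assume that $G$ is a complex Lie group and that the elements of $E\smallsetminus G$ act on it anti-holomorphically.
We denote by $\Ho^1E$ the set of $G$-conjugacy classes of involutions in $E\smallsetminus G$.

The main example is $E=G\rtimes\Gamma$ with $G=\GG(\C)$.
An element $g\in G$ is then a cocycle if and only if $e=g\gamma$ is an involution.
Thus $\Ho^1E=\Ho^1(\R,\GG)$ and $G_e={}_g\GG(\R)$.
\end{subsec}

\begin{construction}\label{c:datum}
Put $A=\pi_0E$ and $A^+=\pi_0G$.
Let $\partial\colon\Gt\to G^0$ be the universal cover.
Its kernel $\Pi$ is central and finitely generated.
The conjugation action of $E$ on $G^0$ lifts to $\Gt$, and $\partial g$ acts as $\inn(g)$.
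In particular, $A$ acts on $\Pi$.

Let $R$ be the solvable radical of $\Gt$.
By the Levi decomposition, $R$ is closed, connected, and simply connected,
and $\Gsc=\Gt/R$ is a simply connected semisimple complex group.
We write $g\mapsto\bar g$ for the projection to $\Gsc$; it maps $\Pi$ into $C$.

Fix a pinning of $\Gsc$.
In each component $a\in A$ choose an element $n_a$ acting on $\Gsc$ as $\tau_a$ if $a\in A^+$,
and as $\tau_a\sigma_c$ otherwise, where $\tau_a\in\Aut D$. Take $n_1=1$.
The map $a\mapsto\tau_a$ is a homomorphism.
We write $\up ag$ for the image of $g\in\Gt$ under $n_a$.
Choose $F(a,b)\in\Gt$ with
\[\partial F(a,b)=n_an_bn_{ab}^{-1},\qquad F(1,a)=F(a,1)=1.\]
Then $\up a{(\up bg)}=F(a,b)\,\up{ab}g\,F(a,b)^{-1}$.
Since $F(a,b)$ acts trivially on $\Gsc$, its image
\[f(a,b)=\overline{F(a,b)}\]
lies in $C$. Define $k(a,b,c)$ by
\begin{equation}\label{e:k}
\up aF(b,c)\,F(a,bc)=k(a,b,c)\cdot F(a,b)\,F(ab,c).
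\end{equation}
Both products of values of $F$ lie over $n_an_bn_cn_{abc}^{-1}$, so $k(a,b,c)\in\Pi$.
It vanishes if one of $a,b,c$ equals $1$.

The \emph{discrete datum} of $E$ consists of the groups $A^+\subset A$, the actions of $A$ on $\Pi$ and $D$,
the homomorphism $\Pi\to C$, and the maps $k$ and $f$.
It depends on our choices, and any choice will do.
\end{construction}

\begin{subsec}
On $\Et=\Gt\times A$ we define a product by
\[(g,a)(h,b)=\big(g\,\up ah\,F(a,b),\ ab\big).\]
Left and right multiplications are bijective.
The map $\partial\colon\Et\to E$, $(g,a)\mapsto\partial(g)\,n_a$, is surjective and multiplicative.
We identify $\Gt$ with $\Gt\times\{1\}$.
The fibers of $\partial$ are then the orbits of $\Pi$, which acts freely by left multiplication.

The product need not be associative. If $x_i$ lies over $a_i\in A$, then \eqref{e:k} gives
\begin{equation}\label{e:assoc}
x_1(x_2x_3)=k(a_1,a_2,a_3)\cdot(x_1x_2)x_3.
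\end{equation}
In particular, a triple product is associative when one factor lies in $\Gt$.
Also $x_1\mu=\up{a_1}\mu\cdot x_1$ for $\mu\in\Pi$.
\end{subsec}

\begin{subsec}\label{ss:phi}
Fix $\phi\in A\smallsetminus A^+$ with $\phi^2=1$.
Let $A_\phi$ be its centralizer in $A^+$, and put $\Et_\phi=\Gt\times\{\phi\}$.
For $a,b\in A_\phi$ set
\begin{equation}\label{e:omega}
\begin{aligned}
\omega(a,b)&=k(a,b,\phi)-k(a,\phi,b)+k(\phi,a,b),\\
\kappa(a)&=k(a,\phi,\phi)-k(\phi,a,\phi)+k(\phi,\phi,a).
\end{aligned}
\end{equation}
For $y\in\Gt\times A_\phi$ and $x\in\Et_\phi$, define $y*x\in\Et_\phi$ by the equation
\[(y*x)\,y=y\,x.\]
The map $x\mapsto y*x$ is a bijection of $\Et_\phi$ covering conjugation by $\partial y$.
\end{subsec}

\begin{lemma}\label{l:star}
Let $y,y'$ lie over $a,b\in A_\phi$, and let $x=(g,\phi)$, $h\in\Gt$, $\mu\in\Pi$.
\begin{enumerate}
\item[\rm(i)] We have $y*(\mu\cdot x)=\up a\mu\cdot(y*x)$ and $h*x=(hg\,\up\phi h^{-1},\phi)$.
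In particular, $\mu*x=(\mu-\up\phi\mu)\cdot x$.
\item[\rm(ii)] We have $y*(y'*x)=\omega(a,b)\cdot\big((yy')*x\big)$.
\item[\rm(iii)] If $x^2=\nu\in\Pi$, then
\[\up\phi\nu-\nu=k(\phi,\phi,\phi),\qquad (y*x)^2=\up a\nu-\kappa(a),\qquad(\mu\cdot x)^2=\nu+\mu+\up\phi\mu.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) follows at once from the definitions.

For (ii), put $x'=y'*x$ and $x''=y*x'$. Three applications of \eqref{e:assoc} give
\begin{align*}
k(a,b,\phi)\cdot(yy')x&=y(y'x)=y(x'y')=k(a,\phi,b)\cdot(yx')y'\\
&=k(a,\phi,b)\cdot(x''y)y'=\big(k(a,\phi,b)-k(\phi,a,b)\big)\cdot x''(yy').
\end{align*}
Thus $x''(yy')=\omega(a,b)\cdot(yy')x$, which is (ii).

The first formula in (iii) is \eqref{e:assoc} for the triple $(x,x,x)$, and the last one is clear.
For the second, put $x'=y*x$. Then
\begin{align*}
\up a\nu\cdot y=y(xx)&=k(a,\phi,\phi)\cdot(x'y)x\\
&=\big(k(a,\phi,\phi)-k(\phi,a,\phi)\big)\cdot x'(x'y)=\kappa(a)\cdot(x'x')y.\qedhere
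\end{align*}
\end{proof}

The following standard lemma will remove the radical.

\begin{lemma}\label{l:solv}
Let $M$ be a Lie group, and let $U$ be a closed normal subgroup that is connected, simply connected, and solvable.
Let $\bar x\in M/U$ satisfy $\bar x^2=1$.
Then $\bar x$ has a lift $x\in M$ with $x^2=1$, and any two such lifts are conjugate under $U$.
The centralizer $U_x$ is connected, and the map $M_x\to(M/U)_{\bar x}$ is surjective.
\end{lemma}

\begin{proof}
The last assertion follows from the conjugacy of lifts.
Indeed, if $m$ centralizes $x$ modulo $U$, then $mxm^{-1}=uxu^{-1}$ for some $u\in U$, and $u^{-1}m\in M_x$.

Suppose first that $U$ is commutative, hence a vector group.
For any lift $x_0$, the element $u=x_0^2\in U$ commutes with $x_0$, and $x=u^{-1/2}x_0$ has square $1$.
Any other lift with square $1$ is $ux$ with $xux^{-1}=u^{-1}$, and then $ux=u^{1/2}xu^{-1/2}$.
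The group $U_x$ is a vector subspace.

In general, $U'=[U,U]$ is closed, connected, and simply connected, and $U/U'$ is a vector group.
We argue by induction on the derived length.
Existence and conjugacy of lifts follow from the statements for $U/U'\subseteq M/U'$ and for $U'\subseteq M$.
By the first paragraph, the sequence $1\to U'_x\to U_x\to(U/U')_x\to1$ is exact.
Its outer terms are connected, hence so is $U_x$.
\end{proof}

\section{Galois cohomology and component groups of an arbitrary group}\label{s:main}

\begin{subsec}
We keep $E$ and $\phi$ as in Subsections \ref{ss:E} and \ref{ss:phi}.
We use Section \ref{s:Kac} with $\tau=\tau_\phi$, and write $\Dt_\phi=\Dt_\tau$. Put
\begin{align*}
\Nm_\phi&=\big\{\nu\in\Pi\ \big|\ \up\phi\nu-\nu=k(\phi,\phi,\phi)\big\},\\
\Km_\phi&=\big\{(p,\nu)\in\Km(\Dt_\phi)\times\Nm_\phi\ \big|\ [p]=\bar\nu-f(\phi,\phi)\big\}.
\end{align*}
Let $\Pi_\phi=\Pi/(1-\phi)\Pi$. On the set $\Omega_\phi=\Pi_\phi\times A_\phi$ define
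\begin{equation}\label{e:Omega}
(\mu,a)(\mu',b)=\big(\mu+\up a\mu'+\omega(a,b),\ ab\big).
\end{equation}
For $(\mu,a)\in\Omega_\phi$ and $(p,\nu)\in\Km_\phi$ define
\begin{equation}\label{e:action}
(\mu,a)\cdot(p,\nu)=\Big(\big(\bar\mu+f(a,\phi)-f(\phi,a)\big)\cdot\tau_a(p),\ \
\up a\nu-\kappa(a)+\mu+\up\phi\mu\Big).
\end{equation}
\end{subsec}

\begin{definition}\label{d:label}
Let $X=\{x\in\Et_\phi\mid x^2\in\Pi\}$. This is the preimage in $\Et$ of the set of involutions in $G^0n_\phi$.
Let $x=(g,\phi)\in X$ and $\nu=x^2=g\,\up\phi g\,F(\phi,\phi)$.
Then $\bar g\,\sigma(\bar g)=\bar\nu-f(\phi,\phi)$ lies in $C$.
By Proposition \ref{p:sc}(ii), we have $\bar g\sim t_p$ for a unique $p$.
We call $(p,\nu)$ the \emph{label} of $x$.
It lies in $\Km_\phi$ by Lemma \ref{l:star}(iii) and Proposition \ref{p:sc}(ii).
\end{definition}

\begin{theorem}\label{t:main}\
\begin{enumerate}
\item[\rm(i)] Formula \eqref{e:Omega} makes $\Omega_\phi$ a group, and \eqref{e:action} is an action of this group on $\Km_\phi$.
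\item[\rm(ii)] Sending the label of $x\in X$ to the class of $\partial x$ gives a bijection from $\Km_\phi/\Omega_\phi$
onto the set of classes in $\Ho^1E$ whose image in $A$ is the $A^+$-conjugacy class of $\phi$.
\item[\rm(iii)] For $x\in X$ and $e=\partial x$, the stabilizer in $\Omega_\phi$ of the label of $x$ is isomorphic to $\pi_0G_e$.
\end{enumerate}
\end{theorem}

Taking $E=G\rtimes\Gamma$ and letting $\phi$ vary, we obtain Theorem \ref{t:A}.
We first determine the orbits of $\Gt$, which acts on $X$ by $x\mapsto h*x$.

\begin{proposition}\label{p:cover}
The label map induces a bijection $X/\Gt\to\Km_\phi$. The stabilizer in $\Gt$ of any $x\in X$ is connected.
\end{proposition}

\begin{proof}
By Lemma \ref{l:star}(iii), the set $X$ is the disjoint union of the $\Gt$-stable sets
$X_\nu=\{x\in\Et_\phi\mid x^2=\nu\}$ for $\nu\in\Nm_\phi$.
Fix $\nu\in\Nm_\phi$ and put $u=(-\nu)\cdot F(\phi,\phi)\in\Gt$.
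The square of the automorphism $g\mapsto\up\phi g$ is $\inn(u)$.
Formula \eqref{e:k} gives $\up\phi F(\phi,\phi)=k(\phi,\phi,\phi)\cdot F(\phi,\phi)$,
and hence $\up\phi u=u$.
Therefore there is a Lie group $M=\Gt\sqcup\Gt n$ with
\[ngn^{-1}=\up\phi g,\qquad n^2=u.\]
We have $(gn)^2=(-\nu)\cdot g\,\up\phi g\,F(\phi,\phi)$.
So $(g,\phi)\mapsto gn$ identifies $X_\nu$ with the set of involutions in $\Gt n$,
and the action of $\Gt$ becomes conjugation.

Apply Lemma \ref{l:solv} to $R\subseteq M$.
It shows that the $\Gt$-classes of involutions in $\Gt n$ correspond bijectively
to the $\Gsc$-classes of involutions in $\Gsc n\subset M/R$.
The latter are the orbits in $Y$ of the elements $\bar g$ with $\bar g\,\sigma(\bar g)=\bar\nu-f(\phi,\phi)$.
By Proposition \ref{p:sc}(ii), they correspond to the labelings $p$ with $(p,\nu)\in\Km_\phi$.

The same lemma shows that the stabilizer of $(g,\phi)$ in $\Gt$ is an extension
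of the stabilizer of $\bar g$ in $\Gsc$ by a connected group.
It is therefore connected by Proposition \ref{p:sc}(iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $G(\phi)$ be the preimage of $A_\phi$ in $G$.
For $\mu\in\Pi$ and $y\in\Gt\times A_\phi$, consider the pair
\[[\mu,y]=\big(\partial y,\ \ x\mapsto\mu\cdot(y*x)\big)\]
in the direct product of $G(\phi)$ and the group of permutations of $\Et_\phi$.
Let $\Omh$ be the set of all these pairs.
By Lemma \ref{l:star}(i),(ii), for $y,y'$ over $a,b$ and for $\lambda\in\Pi$ we have
\begin{equation}\label{e:hat}
[\mu,y]\,[\mu',y']=\big[\mu+\up a\mu'+\omega(a,b),\ yy'\big],\qquad
[\mu,\lambda\cdot y]=\big[\mu+\lambda-\up\phi\lambda,\ y\big].
\end{equation}
The second formula accounts for all equalities between the pairs, because $\Pi$ acts freely on $\Et_\phi$.
Thus $\Omh$ is closed under products and maps onto $G(\phi)$,
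and the elements over $1$ form the group $\{[\mu,1]\}\cong\Pi$.
It follows that $\Omh$ is a group, and that we have an exact sequence
\begin{equation}\label{e:seq}
1\to\Pi\to\Omh\to G(\phi)\to1.
\end{equation}

By \eqref{e:hat}, the map
\[\theta\colon\Omh\to\Omega_\phi,\qquad[\mu,(g,a)]\mapsto\big(\mu+(1-\phi)\Pi,\ a\big)\]
is well defined, surjective, and multiplicative. Hence $\Omega_\phi$ is a group.
The second formula in \eqref{e:hat} shows that $\ker\theta=\{[0,h]\mid h\in\Gt\}$.

The group $\Omh$ preserves $X$, since it covers the conjugation action of $G(\phi)$.
By Proposition \ref{p:cover}, the orbits of $\ker\theta$ in $X$ are the fibers of the label map.
So $\Omega_\phi$ acts on $\Km_\phi$. We compute this action.
Let $x=(g,\phi)$ have label $(p,\nu)$, and let $y=(1,a)$.
Then $y*x=(g',\phi)$, where $g'F(\phi,a)=\up ag\,F(a,\phi)$.
The image of $\mu\cdot g'$ in $\Gsc$ is therefore
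\[\big(\bar\mu+f(a,\phi)-f(\phi,a)\big)\cdot\tau_a(\bar g).\]
Proposition \ref{p:sc}(iii) and Lemma \ref{l:star}(iii) now show that the label of $\mu\cdot(y*x)$
is the right-hand side of \eqref{e:action}. This proves (i).

We have $\Km_\phi/\Omega_\phi=X/\Omh$.
The subgroup $\Pi$ in \eqref{e:seq} acts simply transitively on the fibers of $\partial\colon X\to\partial X$.
Hence $X/\Omh$ is the set of $G(\phi)$-classes of involutions in $G^0n_\phi$.
Any element of $G$ conjugating one such involution to another lies in $G(\phi)$.
Any involution whose image in $A$ is $A^+$-conjugate to $\phi$ is $G$-conjugate to an element of $G^0n_\phi$.
This proves (ii).

For (iii), note that $G_e\subseteq G(\phi)$.
By the simple transitivity just used, \eqref{e:seq} maps the stabilizer $\Omh_x$ isomorphically onto $G_e$.
On the other hand, $\theta$ maps $\Omh_x$ onto the stabilizer of the label of $x$.
The kernel of this map is the image of the stabilizer $\Gt_x$ of $x$ in $\Gt$.
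So the stabilizer of the label is isomorphic to $G_e/\partial\Gt_x$.
Now $\Gt_x$ is the group of fixed points of $e$ in $\Gt$, so it has the same Lie algebra as $G_e$.
It is connected by Proposition \ref{p:cover}.
Hence $\partial\Gt_x=G_e^0$, which proves (iii).
\end{proof}

\begin{corollary}\label{c:lift}
The component $G^0n_\phi$ contains an involution if and only if $k(\phi,\phi,\phi)\in(1-\phi)\Pi$.
In that case each $\nu\in\Nm_\phi$ occurs in some pair $(p,\nu)\in\Km_\phi$.
\end{corollary}

\begin{proof}
The condition says that $\Nm_\phi\ne\varnothing$.
If $\nu\in\Nm_\phi$, then the element $u$ in the proof of Proposition \ref{p:cover} is fixed by $\phi$.
So $\bar\nu-f(\phi,\phi)\in C^\tau$, and Proposition \ref{p:sc}(i) applies.
\end{proof}

For connected linear groups, a neutrality criterion of this kind is due to Borovoi \cite[Theorem 5.5]{B93}.

\begin{corollary}\label{c:conn}
Let $\GG$ be a connected real algebraic group, not necessarily linear.
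Choose the pinning so that $\gamma$ acts on $\Gsc$ as $\inn(t_q)\sigma$ for some labeling $q$. Then
\[\Ho^1(\R,\GG)\cong\big\{(p,\nu)\in\Km(\Dt_\gamma)\times\Pi^\gamma\ \big|\ [p]=[q]+\bar\nu\big\}\big/\,\Pi,\]
where $\mu\cdot(p,\nu)=(\bar\mu\cdot p,\ \nu+\mu+\up\gamma\mu)$.
The neutral class is the orbit of $(q,0)$, and $\pi_0\GG(\R)$ is the stabilizer of $q$ in $\Ho^1(\Gamma,\Pi)$.
\end{corollary}

\begin{proof}
Such a pinning exists by Proposition \ref{p:sc}(ii).
The element $t_q$ is fixed by $\gamma$.
By Lemma \ref{l:solv} applied to $\Gt\rtimes\Gamma$, it lifts to a $\gamma$-fixed element $h\in\Gt$.
Take $n_\gamma=\partial(h)^{-1}\gamma$ and $F(\gamma,\gamma)=h^{-2}$.
Then $k=0$ and $f(\gamma,\gamma)=-[q]$.
The element $(h,\gamma)\in\Et$ lies over the involution $\gamma\in E$ and has label $(q,0)$.
The stabilizer of $\nu=0$ in $\Omega_\gamma=\Pi/(1-\gamma)\Pi$ is $\Ho^1(\Gamma,\Pi)$.
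\end{proof}

For reductive $\GG$ this is a form of \cite[Theorems 7.14 and 9.2]{BT2}.
The parameter $m$ used there is the projection of $\nu$ to the Lie algebra of the connected center.

The next corollary extends the mass formula for finite groups; compare \cite[Theorem 2.1]{GY}.
Put $I_\phi=\{\bar\nu-f(\phi,\phi)\mid\nu\in\Nm_\phi\}\subseteq C^\tau$, and let $\tr\phi$ be the trace of $\phi$ on $\Pi\otimes\Q$.

\begin{corollary}\label{c:mass}
If $A$ is finite, then
\[\sum_{[e]\in\Ho^1E}\frac1{\#\pi_0G_e}\ =\ \frac1{\#A^+}\sum_\phi
2^{\tr\phi}\ \frac{\#\{p\in\Km(\Dt_\phi)\mid[p]\in I_\phi\}}{\#I_\phi}\,,\]
where $\phi$ runs over all involutions in $A\smallsetminus A^+$ with $\Nm_\phi\ne\varnothing$.
\end{corollary}

\begin{proof}
Define the mass of a group action as the sum, over the orbits, of the inverse orders of the stabilizers.
Passing to a subgroup of finite index multiplies the mass by the index.
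Let $m_\phi$ be the mass of $\Pi_\phi$ acting on $\Km_\phi$.
By Theorem \ref{t:main}, the conjugacy class of $\phi$ contributes $m_\phi/\#A_\phi$ to the left-hand side.
This class has $\#A^+/\#A_\phi$ elements, so the left-hand side equals $\sum_\phi m_\phi/\#A^+$.

The orbits of $\Pi_\phi$ in $\Nm_\phi$ form a torsor under the finite group $H_0=\Pi^\phi/(1+\phi)\Pi$.
Each stabilizer is the finite group $H_1=\ker(1+\phi)/(1-\phi)\Pi$.
For $z\in C^\tau$, let $N(z)$ be the number of labelings of class $z$; this function is invariant under $(1+\tau)C$.
Then $m_\phi$ equals $\#H_0/\#H_1$ times the average of $N(\bar\nu-f(\phi,\phi))$ over the torsor.
The map $\nu\mapsto\bar\nu-f(\phi,\phi)$ is affine, so this is the average of $N$ over $I_\phi$.
Finally, the Herbrand quotient $\#H_0/\#H_1$ depends only on $\Pi\otimes\Q$.
It equals $2$ for the trivial character and $\half$ for the sign character, hence $2^{\tr\phi}$ in general.
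\end{proof}

\section{Explicit cocycles and functoriality}\label{s:explicit}

In this section $A$ is finite, as it is for any algebraic group.

\begin{subsec}\label{ss:compact}
We use standard facts on maximal compact subgroups \cite[Chapter XV, Section 3]{Ho}.
Let $\Kh\subseteq E$ be a maximal compact subgroup. It meets every component.
The group $K=\Kh\cap G^0$ is connected and has fundamental group $\Pi$.
Its image $K^{\rm ad}$ in $G^{\rm ad}=\Gsc/C$ is a maximal compact subgroup, and $K^{\rm ad}=K/Z(K)$.
Choose the pinning so that $K^{\rm ad}$ is the fixed group of $\sigma_c$.
Since $K^{\rm ad}$ is its own normalizer in $G^{\rm ad}$, we may choose all $n_a$ in $\Kh$.

Let $T\subseteq K$ be the maximal torus lying in the preimage of the torus of the pinning.
Write its Lie algebra as $\tl=(P^\vee\otimes\R)\oplus\sll$, where $\sll$ is the Lie algebra of $Z(K)$,
and write $v=v_{\rm ss}+v_\sll$ accordingly. The group $A$ acts on $\tl$ through the elements $n_a$.
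Let $\Expt\colon\tl\to\Gt$ be the exponential map, scaled so that the image of $\Expt(v)$ in $\Gsc$ is $\Exp(v_{\rm ss})$.
Put $\Exp_T=\partial\circ\Expt$ and $X^\vee=\ker\Exp_T$. Then $\Expt$ identifies $X^\vee/Q^\vee$ with $\Pi$.

The element $n_an_bn_{ab}^{-1}$ lies in $Z(K)$, so it equals $\Exp_T(\zeta(a,b))$ for some $\zeta(a,b)\in P^\vee\oplus\sll$.
Take $\zeta(1,a)=\zeta(a,1)=0$ and $F=\Expt\circ\zeta$. The discrete datum is then given by
\begin{align*}
f(a,b)&=\zeta(a,b)_{\rm ss}+Q^\vee,\\
k(a,b,c)&=\up a\zeta(b,c)-\zeta(ab,c)+\zeta(a,bc)-\zeta(a,b)+Q^\vee.
\end{align*}
\end{subsec}

\begin{proposition}\label{p:cocycles}\
\begin{enumerate}
\item[\rm(i)] For $v\in\tl^\phi$, the element $\Exp_T(v)\,n_\phi$ is an involution if and only if $2v+\zeta(\phi,\phi)\in X^\vee$.
Its class then corresponds to the pair
\[\big(\fold(v_{\rm ss}),\ \ 2v+\zeta(\phi,\phi)+Q^\vee\big)\in\Km_\phi.\]
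\item[\rm(ii)] The class corresponding to $(p,\nu)\in\Km_\phi$ is represented by the involution
\[e=\Exp_T\big(v_p+\half\nu_\sll-\half\zeta(\phi,\phi)_\sll\big)\,n_\phi.\]
For $E=G\rtimes\Gamma$, the corresponding cocycle is $e\gamma^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The square of $x=(\Expt(v),\phi)$ is $\Expt(2v+\zeta(\phi,\phi))$.
If it lies in $\Pi$, then $2v_{\rm ss}\in(P^\vee)^\tau$, and (i) follows from Proposition \ref{p:sc}(iii).

For (ii), let $v$ be the argument of $\Exp_T$.
The equation defining $\Nm_\phi$ reads $\up\phi\nu-\nu=\up\phi\zeta(\phi,\phi)-\zeta(\phi,\phi)+Q^\vee$.
Its $\sll$-component shows that $v\in\tl^\phi$.
The equation $[p]=\bar\nu-f(\phi,\phi)$ shows that $2v+\zeta(\phi,\phi)+Q^\vee=\nu$. Now apply (i).
\end{proof}

\begin{subsec}
Let $E'\supset G'$ be a second pair with finitely many components, and mark the objects attached to it by primes.
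Let $\varphi\colon E\to E'$ be a homomorphism of Lie groups with $\varphi^{-1}(G')=G$.
For example, $\varphi$ may come from any homomorphism of real algebraic groups.
After conjugating $\varphi$ by an element of $G'^{\,0}$, we may assume that $\varphi(\Kh)\subseteq\Kh'$.
Let $\phi'$ be the image of $\phi$ in $A'$.
\end{subsec}

\begin{proposition}\label{p:funct}
There exist $h\in K'$ and $v_0\in(\tl')^{\phi'}$ such that the affine map $\psi(v)=v_0+\Ad(h)\,d\varphi(v)$
sends $\tl^\phi$ into $(\tl')^{\phi'}$ and satisfies
\[h\,\varphi\big(\Exp_T(v)\,n_\phi\big)\,h^{-1}=\Exp_{T'}\big(\psi(v)\big)\,n'_{\phi'}\qquad\text{for all }v\in\tl^\phi.\]
Hence the map $\Ho^1E\to\Ho^1E'$ sends the class of $(p,\nu)$ to the class of
\[\big(\fold(\psi(v)_{\rm ss}),\ \ 2\psi(v)+\zeta'(\phi',\phi')+Q'^{\vee}\big),
\quad\text{where}\quad v=v_p+\half\nu_\sll-\half\zeta(\phi,\phi)_\sll.\]
\end{proposition}

\begin{proof}
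The torus $\varphi(\Exp_T(\tl^\phi))$ commutes with $n=\varphi(n_\phi)$.
Let $S$ be a maximal torus of the centralizer of $n$ in $K'$ containing it.
The centralizer in $K'$ of a maximal torus of the fixed group of an automorphism is a maximal torus of $K'$;
see \cite{dS} or \cite[Section 3.3.8, Theorem 3.13]{GOV}.
So $S$ contains a regular element, and $n$ preserves a maximal torus containing $S$ together with a Weyl chamber.
After conjugating by an element of $K'$, we may assume that these are $T'$ and the positive chamber.
Then $n\in T'n'_{\phi'}$, and the Lie algebra of $S$ lies in $(\tl')^{\phi'}$.
Since $\tl'=(\tl')^{\phi'}\oplus(1-\phi')\tl'$, a further conjugation by an element of $T'$
brings $n$ to the form $\Exp_{T'}(v_0)\,n'_{\phi'}$ and does not move $S$.
This proves the first assertion. The second follows from Proposition \ref{p:cocycles}.
\end{proof}

\section{Listing and counting cohomology classes}\label{s:count}

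\begin{subsec}\label{ss:input}
The input is the discrete datum of a real algebraic group.
The finite group $A$ is given by its multiplication table, $D$ as a graph,
and $\Pi$ as a direct sum of cyclic groups.
The actions and the map $\Pi\to C$ are given by permutations and integer matrices, and $k$ and $f$ by their tables of values.
Integers are written in binary.

We use two standard facts.
Linear systems, kernels, and cokernels for finitely generated abelian groups can be computed in polynomial time \cite{KB}.
The same holds for orbits and pointwise stabilizers in permutation groups given by generators \cite{FHL}.
\end{subsec}

\begin{construction}\label{c:reduced}
Fix $\phi$ with $\Nm_\phi\ne\varnothing$.
We have $\Km(\Dt_\phi)=\prod_{j=1}^s\Km^{(j)}$, where $\Km^{(j)}$ is the set of Kac labelings of $\Dt^{(j)}$.
If this component has $r$ vertices, then $\#\Km^{(j)}\le r(r+1)/2$.
So the sets $\Km^{(j)}$, the classes of their elements, and the actions of generators of $C$ on them can be tabulated in polynomial time.
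Fix a total order on each $\Km^{(j)}$.

Compute $\nu_0\in\Nm_\phi$, and elements $\nu_1,\dots,\nu_d\in\Pi^\phi$
projecting to a basis of the $\F_2$-space $\Pi^\phi/(1+\phi)\Pi$.
Let $B_0$ be the image in $C$ of $\ker(1+\phi)\subseteq\Pi$.
For $p=(p^{(1)},\dots,p^{(s)})$, let $B_j$ be the stabilizer of $p^{(1)},\dots,p^{(j)}$ in $B_0$.
We call $(p,\nu)\in\Km_\phi$ \emph{reduced} if the following two conditions hold:
\begin{enumerate}
\item[(a)] $\nu=\nu_0+\sum_i\varepsilon_i\nu_i$ with all $\varepsilon_i\in\{0,1\}$;
\item[(b)] for each $j$, the labeling $p^{(j)}$ is the least element of its $B_{j-1}$-orbit.
\end{enumerate}
\end{construction}

\begin{lemma}\label{l:reduced}
Each $\Pi_\phi$-orbit in $\Km_\phi$ contains exactly one reduced pair.
It can be computed in polynomial time from any element of the orbit.
The reduced pairs can be listed with polynomial delay.
\end{lemma}

\begin{proof}
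The elements in (a) represent the $\Pi_\phi$-orbits in $\Nm_\phi$.
We can move any $\nu$ to its representative by solving a linear system.
The stabilizer of $\nu$ acts on labelings through $B_0$.
Condition (b) says that $p$ is lexicographically least in its $B_0$-orbit.
This least element is found one component at a time,
by computing orbits and pointwise stabilizers for the action of $B_0$ on $\bigsqcup_j\Km^{(j)}$.

To list the reduced pairs, choose successively $\varepsilon_1,\dots,\varepsilon_d,p^{(1)},\dots,p^{(s)}$ by depth-first search.
Once $\nu$ is chosen, the equation $[p]=\bar\nu-f(\phi,\phi)$ prescribes the class of each $p^{(j)}$ separately.
By Corollary \ref{c:lift}, each $\Km^{(j)}$ contains a labeling of the prescribed class.
The group $B_0$ preserves classes, so there is always a choice of $p^{(j)}$ satisfying (b).
Thus every partial choice extends to a reduced pair.
The search tree has polynomial depth, and the children of a node are found in polynomial time.
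\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(i),(ii)]
The $\Omega_\phi$-orbit of $(p,\nu)$ is the union of the $\Pi_\phi$-orbits of the pairs $(0,a)\cdot(p,\nu)$ for $a\in A_\phi$.
Reduce these pairs and take the lexicographically least result.
We call it the \emph{normal form} of $(p,\nu)$.
It is a complete invariant of the $\Omega_\phi$-orbit, and it is computable in polynomial time.

The stabilizer of $(p,\nu)$ in $\Pi_\phi$ has order $\#H_1/\#(B_0\cdot p)$, where $H_1=\ker(1+\phi)/(1-\phi)\Pi$.
Here $\#(B_0\cdot p)=\prod_j\#(B_{j-1}\cdot p^{(j)})$.
To get the order of the stabilizer in $\Omega_\phi$, multiply by the number of $a\in A_\phi$
for which $(0,a)\cdot(p,\nu)$ and $(p,\nu)$ have the same reduced pair.
Together with Theorem \ref{t:main}, this proves (ii).

For (i), let $\phi$ run over representatives of the conjugacy classes of involutions in $A\smallsetminus A^+$.
For each $\phi$, run through the reduced pairs, and record each new normal form in a search tree and in a queue.
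A normal form arises from at most $\#A$ reduced pairs.
So after $j\cdot\#A$ reduced pairs, at least $j$ normal forms have been recorded.
Output one element of the queue after every $\#A$ reduced pairs, and output the remaining ones at the end.
The delay is polynomial, because $\#A$ is bounded by the size of the input.
\end{proof}

Note that this algorithm stores the classes already found. For connected groups no such storage is needed.

\begin{subsec}
Let $\mathbf{Spin}_5$ be the compact simply connected group of type $\mathsf C_2$,
and identify the center of $(\mathbf{Spin}_5)^n$ with $\F_2^n$.
For a linear code $L\subseteq\F_2^n$ of dimension $r$, put
\[\GG_L=(\mathbf{Spin}_5)^n/L.\]
For $S\subseteq\{1,\dots,n\}$, let $\rk S$ be the dimension of the projection of $L$ to $\F_2^S$.
The Tutte polynomial of the matroid of $L$ is
\[T_L(x,y)=\sum_S(x-1)^{r-\rk S}(y-1)^{\#S-\rk S}.\]
\end{subsec}

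\begin{theorem}\label{t:Tutte}
We have $\#\Ho^1(\R,\GG_L)=T_L(3,3)$.
\end{theorem}

\begin{proof}
The affine diagram of type $\mathsf C_2$ is a chain with marks $1,2,1$.
Its Kac labelings are $(2,0,0)$, $(0,0,2)$, $(0,1,0)$, and $(1,0,1)$.
In the compact group $\mathrm{Sp}(2)$ of quaternionic matrices, the corresponding elements $t_p$ are
$1$, $-1$, $\mathrm{diag}(-1,1)$, and $\mathrm{diag}(\ii,\ii)$.
So the first three labelings have class $0$, and the last one has class $1$.
The nontrivial central element reverses the chain.

We apply Corollary \ref{c:conn}. Here $\Pi=L$ with trivial action of $\gamma$, and $[q]=0$.
Thus $\Ho^1(\R,\GG_L)$ is the set of $L$-orbits of labelings $p$ with $[p]\in L$.
Let $\nu,\mu\in L$.
In the $j$-th factor, the number of labelings of class $\nu_j$ fixed by $\mu_j$ is $3$ if $\nu_j=\mu_j=0$, and is $1$ otherwise.
Burnside's lemma gives
\[\#\Ho^1(\R,\GG_L)=2^{-r}\sum_{\nu,\mu\in L}3^{\#\{j\,\mid\,\nu_j=\mu_j=0\}}.\]
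We now expand as in Greene's formula for weight enumerators \cite{Greene}.
Write $3=1+2$, and note that $2^{r-\rk S}$ words of $L$ vanish on $S$. We obtain
\[2^{-r}\sum_S2^{\#S}\,4^{r-\rk S}=\sum_S2^{r-\rk S}\,2^{\#S-\rk S}=T_L(3,3).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(iii)]
The cohomology classes correspond to the normal forms, each taken together with its $\phi$.
These are strings of polynomial length that can be recognized in polynomial time.
So the counting function lies in $\#\mathrm P$.

Given a graph, let $L$ be the row space over $\F_2$ of its vertex-edge incidence matrix.
Then $T_L$ is the Tutte polynomial of the graph, and the discrete datum of $\GG_L$ can be written down in polynomial time.
By Jaeger, Vertigan, and Welsh \cite{JVW}, evaluating the Tutte polynomial of a graph at a fixed rational point $(x,y)$
is $\#\mathrm P$-hard under polynomial-time Turing reductions,
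unless $(x-1)(y-1)=1$ or $(x,y)$ is one of $(1,1)$, $(-1,-1)$, $(0,-1)$, $(-1,0)$.
The point $(3,3)$ is not exceptional, so Theorem \ref{t:Tutte} completes the proof.
\end{proof}

\section{Examples}\label{s:examples}

\begin{subsec}
We begin with a group for which $k$ matters.
Let $\GG$ be the normalizer of a maximal torus in the compact group $\mathbf{SU}_2$.
Then $A=\{1,w\}\times\Gamma$, the diagram $D$ is empty, and $\Pi=\Z$.
On $\Pi$ the element $w$ acts as $-1$, and $\gamma$ acts trivially.
Since $n_w^2=-1$, we may take $\zeta(a,b)=\half$ when both $a$ and $b$ involve $w$, and $\zeta(a,b)=0$ otherwise.
Then $k(a,b,c)=-1$ when all three arguments involve $w$, and $k(a,b,c)=0$ otherwise.

For $\phi=w\gamma$ the equation $-2\nu=-1$ has no solution, so this $\phi$ contributes nothing.
For $\phi=\gamma$ the group $\Omega_\phi$ is infinite dihedral, and it acts on $\Km_\phi=\Z$ by $\nu\mapsto\pm\nu+2\mu$.
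There are two classes, and each twisted form has two real components.
\end{subsec}

\begin{subsec}
The stabilizers need not be abelian.
Let $\GG$ be the automorphism group of the compact Lie algebra $\mathfrak{so}_8$.
Here $A^+=S_3$, $\Pi=C=(\Z/2\Z)^2$, and $k=f=0$.
For $\phi=\gamma$ the set $\Km_\phi$ consists of the eleven Kac labelings of $\mathsf D_4^{(1)}$,
and $\Omega_\phi=C\rtimes S_3=S_4$ permutes the four end vertices.
There are three orbits, with stabilizers $S_3$, $(\Z/2\Z)^2$, and $S_4$.
We recover the outer automorphism groups of $\mathfrak{so}_8$, $\mathfrak{so}_{2,6}$, and $\mathfrak{so}_{4,4}$.
\end{subsec}

\begin{subsec}
Our last group is neither connected nor linear.
Let $\mathbf H$ be the compact simply connected group of type $\mathsf E_7$, with center $\{1,z\}$.
Let $\mathbf J$ be the elliptic curve $\C/(\Z+\ii\Z)$ with the real structure given by complex conjugation. Put
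\[\GG=\big((\mathbf H\times\mathbf J)/\langle(z,\half)\rangle\big)\rtimes\{1,w\},\]
where $w$ acts trivially on $\mathbf H$ and as $-1$ on $\mathbf J$.
Then $k=f=0$ and $\Pi=\half\Z+\ii\Z$. The map $\Pi\to C=\Z/2\Z$ sends $\half$ to $1$ and $\ii$ to $0$.
The diagram $\mathsf E_7^{(1)}$ has four Kac labelings of class $0$, which $C$ permutes freely,
and two of class $1$, which $C$ fixes.

For $\phi=\gamma$ we have $\Nm_\phi=\half\Z$, and the orbits in $\Nm_\phi$ are represented by $0$ and $\half$.
Their stabilizers are $\langle(\ii,1),(0,w)\rangle$ and $\langle(\ii,1),(\half,w)\rangle$, both of order $4$.
They fix all labelings of class $0$ and of class $1$, respectively.
This gives $4+2$ cohomology classes, each with $\#\pi_0=4$.

For $\phi=w\gamma$ we have $\Nm_\phi=\ii\Z$, with representatives $0$ and $\ii$, and the labeling must have class $0$.
Both stabilizers have order $4$ and contain $(\half,1)$, which acts freely on these labelings.
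This gives $2+2$ classes, each with $\#\pi_0=2$.

Thus $\#\Ho^1(\R,\GG)=10$.
The mass is $\frac64+\frac42=\frac72$, in agreement with the value $\half\big(\frac62+\frac41\big)$ given by Corollary \ref{c:mass}.
\end{subsec}

\end{document}
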